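\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xvh}{\hat{\xv}}
\newcommand{\vvh}{\hat{\vv}}
\newcommand{\thetav}{\bm{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\HS}{\mathrm{HS}}

\title{A Short Proof of the Maximum Likelihood Error Bound\\
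for Multilook Imaging with Speckle Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Hou, Metzler, Maleki and Jalali
on the mean squared error (MSE) of the maximum likelihood estimator in
multilook coherent imaging under the deep image prior hypothesis. The proof
consists of a monotonicity property of the likelihood, three elementary
Gaussian integrals and one union bound. The only estimate it cites is the
standard upper bound on the norm of a Gaussian matrix. For an image with $n$
pixels, a prior with $k$ parameters, and any number $L$ of looks with $m<n$
measurements each, it shows that the MSE is
$O\big(\frac{k\log n}{m^2}(1+\frac nL)\big)$ with high probability. This
implies the original bound, with a smaller failure probability.
\end{abstract}

\section{Introduction}\label{sec:intro}

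In coherent imaging, each pixel of an image $\xv_o\in\R^n$ is multiplied by a
random factor, called speckle, before it is measured. A multilook system
repeats the acquisition with fresh speckle. In the real-valued model without
additive noise, it records
\[
\yv_\ell=AX_o\wv_\ell,\qquad \ell=1,\ldots,L.
\]
Here $X_o=\diag(\xv_o)$, the known matrix $A\in\R^{m\times n}$ is shared by all
looks, and $\wv_1,\ldots,\wv_L$ are iid $\Nc(0,\sigma_w^2I_n)$ and independent
of $A$. We consider the undersampled case $m<n$.

For a candidate image $\xv$, write $X=\diag(\xv)$ and
$S_{\xv}=\sigma_w^2AX^2A^T$. Given $A$, the looks are iid
$\Nc(0,S_{\xv_o})$. The maximum likelihood estimator over a class $\Cc$ of
images is therefore
\begin{equation}\label{eq:mle}
\xvh\in\arg\min_{\xv\in\Cc}f(\xv),\qquad
f(\xv)=\log\det S_{\xv}+\frac1L\sum_{\ell=1}^L\yv_\ell^TS_{\xv}^{-1}\yv_\ell .
\end{equation}
The class comes from the following model.
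\begin{itemize}
\item \textbf{Deep image prior (DIP) hypothesis}
\citep{ulyanov,heckel}: the image is the output $g_{\thetav}(\uv)$ of a
network with a fixed input $\uv$ and parameters $\thetav\in[-1,1]^k$.
\end{itemize}

\citet{bagged} bounded the MSE of $\xvh$ in terms of $k$, $m$, $n$ and $L$.
Our contribution is a much shorter proof of their theorem. Most of the length
of the original argument comes from two challenges.
\begin{enumerate}
\item[] Challenge 1: The likelihood contains $S_{\xv}^{-1}$. Bounding its
curvature, its fluctuations and its discretization error separately brings in
the smallest singular value of $A$ each time. We round the candidate image
\emph{upward}, which can only decrease the term containing the inverse, and we
compute a moment of the likelihood ratio directly. Only the largest singular
value then appears.

\item[] Challenge 2: One must show that $\|ADA^T\|_{\HS}^2$, a quartic
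polynomial in $A$, is rarely small when $D$ is a diagonal matrix that is not
small. The original proof obtains two-sided concentration from a decoupling
theorem and the Hanson--Wright inequality. Only the lower tail matters, so we
discard all of $ADA^T$ except one off-diagonal block. That block is linear in
each of two independent Gaussian matrices, which we integrate out in turn.
\end{enumerate}

\section{Related work}

The error analysis of \eqref{eq:mle} for $m<n$ began with \citet{zhou}, who
treated one look by comparing $f$ with its expectation. \citet{bagged} carried
this approach over to several looks and the DIP. Their proof uses two curvature
lemmas of \citet{zhou}, a decoupling theorem for $U$-statistics, two
applications of the Hanson--Wright inequality, a $\chi^2$ tail bound and a
perturbation bound for inverses. It also uses
$\sigma_{\min}(A)\ge\sqrt n-2\sqrt m$, which is informative only for $m<n/4$.

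Later papers sharpened the rate. \citet{multilook} reduced the $L$-dependent
term to $nk\log n/(m^2L)$ when $m/n$ is bounded away from $1$. \citet{xing}
allowed additive noise and general $m$, and showed that this term is minimax
optimal over a wide range of parameters. For a shared matrix, their upper bound
also has an $L$-independent term, of order $k/m^2$ up to logarithms.
\citet{liu} studied a complex-valued model with phase errors. For polynomially
bounded $L$ and small additive noise, the signal part of their bound has the
same order as \eqref{eq:sharp} below. Their proof compares the population
likelihood gap with a fluctuation term, and handles nearly square matrices at
low noise by a separate argument. \citet{precond} showed that a preconditioned
gradient method has no $L$-independent error term when
$Ck\log(en)\le m\le cn$ and $L$ is polynomially bounded. Thus the novelty we
claim lies in the proof, not in the rate.

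Our tools are classical. Analyzing a maximum likelihood estimator through the
square root of the likelihood ratio and through upper brackets is the method of
\citet{vdg} and \citet{wong}; see \citet{zhang} for fractional powers of the
likelihood ratio. The affinity of two Gaussian laws is given by a well-known
formula \citep{kailath}. The symmetric form of it that we use also appears in
\citet{yang}, who average it over a Gaussian design in a subspace estimation
problem. Splitting the indices into two groups is the elementary idea behind
decoupling \citep{delapena}. The reduction to $\|ADA^T\|_{\HS}$ is taken from
\citet{zhou} and \citet{bagged}. We prove everything we need from these
sources. To our knowledge, the combination below has not been used for this
problem before.

\section{Main theoretical result}\label{sec:main}

Fix $0<x_{\min}\le x_{\max}$. We assume throughout that
\begin{equation}\label{eq:class}
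\xv_o\in\Cc\subseteq\{g_{\thetav}(\uv):\thetav\in[-1,1]^k\}
\cap[x_{\min},x_{\max}]^n ,
\end{equation}
where $\xv_o$, $\Cc$ and $\uv$ are fixed. We write $\|\cdot\|_2$ for the
Euclidean and spectral norms, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt
norm.

\begin{theorem}\label{thm:main}
Let $1\le m<n$ and $k,L\ge1$, and let $A$ have iid $\Nc(0,1)$ entries. Suppose
that $\thetav\mapsto g_{\thetav}(\uv)$ is $\Lambda$-Lipschitz in the Euclidean
norm, with $\Lambda\ge1$. There is a constant $C$, depending only on $x_{\min}$
and $x_{\max}$, such that for each $\tau>0$, with probability at least
$1-e^{-n/2}-e^{-\tau}$, every minimizer $\xvh$ in \eqref{eq:mle} satisfies
\begin{equation}\label{eq:sharp}
\frac1n\|\xvh-\xv_o\|_2^2\le
C\,\frac{k\log(\Lambda n)+\tau}{m^2}\Big(1+\frac nL\Big).
\end{equation}
In particular, if $\Lambda=1$, then with probability at least
$1-e^{-n/2}-e^{-k\log n}$,
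\begin{equation}\label{eq:original}
\frac1n\|\xvh-\xv_o\|_2^2=
O\left(\frac{\sqrt{k\log n}}{m}+\frac{n\sqrt{k\log n}}{m\sqrt{Lm}}\right).
\end{equation}
\end{theorem}

Bound \eqref{eq:original} is Theorem 3.1 of \citet{bagged}. The failure
probability allowed there is
$O(e^{-m/2}+e^{-Ln/8}+e^{-k\log n}+e^{k\log n-n/2})$, which is larger than ours
because $m<n$.

\begin{remark}
\citet{bagged} display the bounds $x_{\min}$ and $x_{\max}$ only for $\xv_o$,
but their proof applies them to the candidate images as well, and
\citet{multilook} write them into the definition of $\Cc$ as in
\eqref{eq:class}. Some restriction on $\Cc$ is necessary, since $f$ does not
see the signs of the $x_i$. For example, let $\Cc$ be the whole range of
$(\theta_1,\ldots,\theta_k,1,\ldots,1)$ and let $\xv_o=(1,\ldots,1)$. Then some
minimizer has MSE at least $k/n$, which violates \eqref{eq:original} for
$k=\lfloor\sqrt n\rfloor$, $m=\lfloor n/2\rfloor$ and $L=n$.
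\end{remark}

\begin{remark}
\citet{multilook} use a $1$-Lipschitz network on a cube of half-width
$x_{\max}\sqrt{n/k}$. After rescaling, this is the case
$\Lambda=\max(1,x_{\max}\sqrt{n/k})$. Since the MSE never exceeds
$x_{\max}^2$, \eqref{eq:sharp} also gives their bound
$O\big(\frac{nk\log n}{m^2L}+\frac{\sqrt{k\log n}}m\big)$, and does so without
requiring $m/n$ to stay away from $1$.
\end{remark}

\noindent\textit{Proof sketch of Theorem \ref{thm:main}.}
Put $s=\min(L,n)$. The proof has three steps.
\begin{enumerate}
\item Round $\xvh$ upward to a point $\vvh$ of a fixed finite set $\Vc$. This
increases $f$ by a tiny deterministic amount.
\item For a fixed $\vv\in\Vc$, average $e^{\frac s4(f(\xv_o)-f(\vv))}$ over the
speckle. If $\|A\|_2\le3\sqrt n$, the result is at most
$e^{-t\|ADA^T\|_{\HS}^2}$, where $t$ is of order $s/n^2$ and $D$ is
proportional to $\diag(\vv)^2-X_o^2$.
\item Average this bound over $A$, one half of the rows at a time. The result
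is at most $e^{-tm^2\|D\|_{\HS}^2/20}$.
\end{enumerate}
Markov's inequality and a union bound over $\Vc$ then finish the proof. Capping
$s$ at $n$ makes the cost of Step 1 independent of $L$, and keeps $t$ small
enough for Step 3.

\section{Proofs of the main results}

\subsection{Preliminaries}

The first lemma is the only estimate that we cite.

\begin{lemma}[{\citealp[Theorem II.13]{ds}}]\label{lem:norm}
If $A\in\R^{m\times n}$ has iid $\Nc(0,1)$ entries, then
$\Prob(\|A\|_2>\sqrt n+\sqrt m+a)\le e^{-a^2/2}$ for all $a>0$.
\end{lemma}

Taking $a=\sqrt n$, we see that the event
\[
\Ec=\{\|A\|_2\le3\sqrt n\}
\]
has probability at least $1-e^{-n/2}$. We write $\one_{\Ec}$ for its indicator.

\begin{lemma}\label{lem:gauss}
Let $G\in\R^{r\times n}$ have iid $\Nc(0,1)$ entries, and let $B$ be a fixed
matrix with $n$ rows and $\|B\|_2\le1$. Then
$\E\,e^{-\|GB\|_{\HS}^2}\le e^{-r\|B\|_{\HS}^2/2}$.
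\end{lemma}

\begin{proof}
Let $\sigma_j\le1$ be the singular values of $B$. By rotation invariance,
$\|GB\|_{\HS}^2$ has the law of $\sum_{i=1}^r\sum_j\sigma_j^2Z_{ij}^2$, with
$Z_{ij}$ iid $\Nc(0,1)$. The expectation is therefore
$\prod_j(1+2\sigma_j^2)^{-r/2}$, and $1+2z\ge e^z$ for $z\in[0,1]$.
\end{proof}

\subsection{Main steps of the proof}

For $m=1$, \eqref{eq:sharp} holds because its left side is at most
$x_{\max}^2$. So let $m\ge2$, and recall that $s=\min(L,n)$. Almost surely $A$
has rank $m$, and then $S_{\xv}$ is positive definite for every
$\xv\in[x_{\min},x_{\max}]^n$.

\subsubsection{Rounding the estimate upward}

Let $N=\lceil\Lambda n^2\rceil\le(\Lambda n)^3$, and divide $[-1,1]^k$ into
$N^k$ cubes of side $2/N$. The image of each cube under $g$ has diameter at
most $\delta=2\sqrt k/n^2$. For each image that meets $\Cc$, take the
coordinatewise supremum of its intersection with $\Cc$. These suprema form a
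deterministic set $\Vc\subset[x_{\min},x_{\max}]^n$ with
$\log|\Vc|\le3k\log(\Lambda n)$.

By construction, for any minimizer $\xvh$ there is $\vvh\in\Vc$ with
\[
\hat x_i\le\hat v_i\le\hat x_i+\delta\le e^{\delta/x_{\min}}\hat x_i
\qquad\text{for all }i .
\]
Hence $S_{\xvh}\preceq S_{\vvh}\preceq e^{2\delta/x_{\min}}S_{\xvh}$ in the
positive semidefinite order. The first inequality gives
$S_{\vvh}^{-1}\preceq S_{\xvh}^{-1}$, and the second gives
$\log\det S_{\vvh}\le\log\det S_{\xvh}+2m\delta/x_{\min}$. Thus
$f(\vvh)\le f(\xvh)+2m\delta/x_{\min}$. Since $f(\xvh)\le f(\xv_o)$ and
$sm\le n^2$,
\begin{equation}\label{eq:round}
\frac s4\big(f(\vvh)-f(\xv_o)\big)\le\frac{\sqrt k}{x_{\min}} .
\end{equation}

\subsubsection{Averaging over the speckle}

The next lemma is proved in Section \ref{sec:aff}.

\begin{lemma}\label{lem:aff}
Let $p$ and $p'$ be the densities of $\Nc(0,S)$ and $\Nc(0,S')$, where $S$ and
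$S'$ are positive definite. Then
\[
\int\sqrt{pp'}\le\exp\left(-\frac{\|S-S'\|_{\HS}^2}{4\|S+S'\|_2^2}\right).
\]
\end{lemma}

Fix $\vv\in\Vc$, and let $p_{\xv}$ be the density of $\Nc(0,S_{\xv})$. By the
definition of $f$,
\[
e^{\frac L4(f(\xv_o)-f(\vv))}
=\prod_{\ell=1}^L\sqrt{\frac{p_{\vv}(\yv_\ell)}{p_{\xv_o}(\yv_\ell)}} .
\]
Given $A$, this product has mean $\rho^L$, where
$\rho=\int\sqrt{p_{\vv}p_{\xv_o}}$. Put
$D=(\diag(\vv)^2-X_o^2)/x_{\max}^2$, so that $\|D\|_2\le1$. On $\Ec$ we have
\[
S_{\vv}-S_{\xv_o}=\sigma_w^2x_{\max}^2\,ADA^T,\qquad
\|S_{\vv}+S_{\xv_o}\|_2\le\sigma_w^2x_{\max}^2\cdot18n .
\]
Jensen's inequality for the concave function $z^{s/L}$, followed by Lemma
\ref{lem:aff}, now shows that on $\Ec$
\begin{equation}\label{eq:speckle}
\E\big[e^{\frac s4(f(\xv_o)-f(\vv))}\,\big|\,A\big]\le\rho^s
\le e^{-t\|ADA^T\|_{\HS}^2},\qquad t=\frac{s}{(36n)^2}.
\end{equation}

\subsubsection{Averaging over the measurement matrix}

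The next lemma is proved in Section \ref{sec:design}.

\begin{lemma}\label{lem:design}
Let $2\le m<n$ and $0\le t\le1/(9n)$, and let $D$ be a fixed $n\times n$
diagonal matrix with $\|D\|_2\le1$. Then
\[
\E\big[\one_{\Ec}\,e^{-t\|ADA^T\|_{\HS}^2}\big]\le e^{-tm^2\|D\|_{\HS}^2/20}.
\]
\end{lemma}

Since $s\le n$, the lemma applies to \eqref{eq:speckle}. Moreover,
$|v_i^2-x_{o,i}^2|\ge2x_{\min}|v_i-x_{o,i}|$, so
$\|D\|_{\HS}^2\ge4x_{\min}^2\|\vv-\xv_o\|_2^2/x_{\max}^4$. We obtain
\begin{equation}\label{eq:key}
\E\big[\one_{\Ec}\,e^{\frac s4(f(\xv_o)-f(\vv))}\big]
\le e^{-\kappa\|\vv-\xv_o\|_2^2},\qquad
\kappa=\frac{x_{\min}^2}{6480\,x_{\max}^4}\cdot\frac{sm^2}{n^2}.
\end{equation}

\subsubsection{Summary of the bounds}

By \eqref{eq:key} and Markov's inequality, for each $\vv\in\Vc$ the probability
that $\Ec$ occurs and
\begin{equation}\label{eq:uniform}
\kappa\|\vv-\xv_o\|_2^2\le\frac s4\big(f(\vv)-f(\xv_o)\big)+\log|\Vc|+\tau
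\end{equation}
fails is at most $e^{-\tau}/|\Vc|$. So with probability at least
$1-e^{-n/2}-e^{-\tau}$, \eqref{eq:uniform} holds for all $\vv\in\Vc$. On that
event, apply it to $\vvh$ and use \eqref{eq:round} and
$\|\xvh-\vvh\|_2^2\le n\delta^2$:
\[
\frac1n\|\xvh-\xv_o\|_2^2\le\frac2n\|\vvh-\xv_o\|_2^2+2\delta^2
\le\frac2{n\kappa}\Big(\frac{\sqrt k}{x_{\min}}+3k\log(\Lambda n)+\tau\Big)
+\frac{8k}{n^4}.
\]
Here $1/(n\kappa)$ is a constant multiple of $\max(1,n/L)/m^2$. Also
$\sqrt k\le k\le2k\log(\Lambda n)$ and $n^{-4}\le m^{-2}$. This proves
\eqref{eq:sharp}.

Finally, let $\Lambda=1$ and $\tau=k\log n$. The MSE is at most $x_{\max}^2$
and at most the right side of \eqref{eq:sharp}, so it is at most their
geometric mean:
\[
\frac1n\|\xvh-\xv_o\|_2^2
\le x_{\max}\sqrt{2C}\,\frac{\sqrt{k\log n}}{m}\Big(1+\sqrt{\frac nL}\Big).
\]
Since $\sqrt n\le n/\sqrt m$, this gives \eqref{eq:original}. \qed

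\subsection{Proof of auxiliary lemmas}

\subsubsection{Proof of Lemma \ref{lem:aff}}\label{sec:aff}

Let $T=S+S'$ and $H=T^{-1/2}(S-S')T^{-1/2}$. Then
\[
S=\tfrac12T^{1/2}(I+H)T^{1/2},\qquad S'=\tfrac12T^{1/2}(I-H)T^{1/2},
\]
so $H=Q\,\diag(h_1,\ldots,h_m)Q^T$ with $Q$ orthogonal and $|h_j|<1$. The
change of variables $\yv\mapsto\sqrt2\,Q^TT^{-1/2}\yv$ preserves
$\int\sqrt{pp'}$. It turns the two laws into $\bigotimes_j\Nc(0,1+h_j)$ and
$\bigotimes_j\Nc(0,1-h_j)$. Hence
\[
\int\sqrt{pp'}
=\prod_j\int_{\R}\frac{e^{-z^2/(2(1-h_j^2))}}{\sqrt{2\pi}\,(1-h_j^2)^{1/4}}\,dz
=\prod_j(1-h_j^2)^{1/4}\le e^{-\|H\|_{\HS}^2/4}.
\]
The lemma follows because
$\|S-S'\|_{\HS}=\|T^{1/2}HT^{1/2}\|_{\HS}\le\|T\|_2\|H\|_{\HS}$. \qed

\subsubsection{Proof of Lemma \ref{lem:design}}\label{sec:design}

Let $A_1$ consist of the first $m_1=\lfloor m/2\rfloor$ rows of $A$, and $A_2$
of the other $m_2=\lceil m/2\rceil$ rows. These matrices are independent,
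$A_1DA_2^T$ is a submatrix of $ADA^T$, and $\|A_2\|_2\le\|A\|_2$. Therefore
\[
\E\big[\one_{\Ec}\,e^{-t\|ADA^T\|_{\HS}^2}\big]
\le\E\big[\one_{\{\|A_2\|_2\le3\sqrt n\}}\,e^{-t\|A_1DA_2^T\|_{\HS}^2}\big]
\overset{(a)}{\le}\E\,e^{-tm_1\|A_2D\|_{\HS}^2/2}
\overset{(b)}{\le}e^{-tm_1m_2\|D\|_{\HS}^2/4}.
\]
For (a), condition on $A_2$ and apply Lemma \ref{lem:gauss} with $G=A_1$ and
$B=\sqrt t\,DA_2^T$. Where the indicator is nonzero, $\|B\|_2^2\le9nt\le1$.
For (b), apply Lemma \ref{lem:gauss} with $G=A_2$ and $B=\sqrt{tm_1/2}\,D$,
whose norm is also at most $1$. Finally,
$m_1m_2=\lfloor m^2/4\rfloor\ge m^2/5$ for $m\ge2$. \qed

\end{document}
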